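\documentclass[3p]{elsarticle}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\ii}{{\rm i}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\begin{frontmatter}
\title{Beyond the bracket -- Sharp bounds for higher commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{keyword}
Commutator \sep Standard polynomial \sep Norm inequality \sep Calibration
\MSC 15A45 \sep 53C38
\end{keyword}
\begin{abstract}
For all sufficiently large $k$ we prove that complex matrices of any size satisfy
$$
\Big\|\sum_{\pi}{\rm sgn}(\pi)\,X_{\pi(1)}\cdots X_{\pi(2k)}\Big\|_2
\leq\sqrt{(k-1)!\,(k+1)!}\;\|X_1\|_2\cdots\|X_{2k}\|_2 .
$$
The constant is sharp whenever the left-hand side does not vanish identically. For $k=1$ the
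formula is the B\"ottcher--Wenzel inequality, and for $k=2$ it is false. We also treat odd numbers
of factors, ranges of Schatten norms, and equality. This gives the comass of the Cartan forms on
$SU(d)$ in all large degrees, together with volume-minimising cycles for the primitive homology
classes. The tools are a Gaussian integral and the Schwarz lemma.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The commutator is the case $m=2$ of the alternating product
\[
[X_1,\ldots,X_m]=\sum_{\pi\in S_m}{\rm sgn}(\pi)\,X_{\pi(1)}\cdots X_{\pi(m)},
\]
known in algebra as the standard polynomial. We look for the least constant $C_{m,p}$ with
\begin{equation}\label{eqMain}
\|[X_1,\ldots,X_m]\|_p\leq C_{m,p}\,\|X_1\|_2\cdots\|X_m\|_2
\end{equation}
for all complex $d\times d$ matrices, the norms being Schatten norms. H\"older's inequality gives
$m!$, and the task is to find out how much the signs cancel. By the Amitsur--Levitzki theorem
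\cite{AL} they cancel completely if $m\geq2d$. We shall see that, for large $m$, the constant jumps
from zero to its final value as soon as $d$ exceeds $m/2$.

For two factors a great deal is known. B\"ottcher and Wenzel \cite{BW} proved $C_{2,2}=\sqrt2$;
see also \cite{VJ,Lu,Aud}. The cases of equality are described in \cite{CVW}. Our starting point is
the paper of Wenzel and Audenaert \cite{WA}, which carries the bound over to most triples of
Schatten indices by interpolation, monotonicity and duality. Fox \cite{Fox} recently extended it to
all complex simple Lie algebras and identified the constant with the comass of the Cartan
$3$-form. Bounds for $ABC-CBA$ are studied in \cite{Las,Nob,SZ}. We know of no sharp
dimension-free bound for four or more alternating factors.

The duality used in \cite{WA} reflects the fact that $\tr Z[X,Y]$ is an alternating form. This is
the first of the Cartan forms $\tr[X_0,\ldots,X_{2k}]$, which generate the cohomology of $SU(d)$;
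see \cite{Kos} for the link with \cite{AL}. The comass of such a form, its largest value on
orthonormal vectors, is what is needed to use it as a calibration \cite{HL}. In degree three this
was done by Thi \cite{Thi} and Tasaki \cite{Tas}, and other minimising cycles in Lie groups were
found by Liu \cite{Liu}. To our knowledge, the higher comasses were available only in isolated
cases, such as the $5$-form on $SU(3)$, a multiple of the Hodge dual of the $3$-form.

We solve both problems in all but finitely many degrees. Our threshold is effective, but we have
not computed it. Below it, we obtain the constants only up to an absolute factor.

\subsection{Notations}\label{secNot}

We write $\sigma_1(X)\geq\sigma_2(X)\geq\ldots$ for the singular values, $p'$ for the conjugate
index, and $|x|$ for the Euclidean length of a vector. Orthogonality of matrices refers to
$\tr Y^*X$. The letter $K$ denotes absolute constants, which may change from line to line. Neither
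they nor the constants hidden in $O(\cdot)$ depend on $k$, $d$ or $p$.

Once a unit vector $e$ is chosen, matrices are split into blocks along $\C e\oplus e^\perp$:
\[
X=X^++X^-,\qquad
X^+=\begin{pmatrix}X_{00}&0\\0&X_{11}\end{pmatrix},\qquad
X^-=\begin{pmatrix}0&X_{01}\\X_{10}&0\end{pmatrix}.
\]
We call $X$ \emph{block diagonal} if $X=X^+$ and \emph{off-diagonal} if $X=X^-$. With $J=2ee^*-I$
one has $X^\pm=\frac12(X\pm JXJ)$, whence $\|X^\pm\|_p\leq\|X\|_p$.

The bracket is alternating. Replacing some linearly independent arguments by their Gram--Schmidt
orthonormalisation therefore divides it by their volume. This volume is at most the product of
their Frobenius norms, with equality exactly for orthogonal arguments. A further unitary
recombination of the arguments only contributes a factor of modulus one.

\subsection{A picture to keep in mind}

Let $E$ be a $k$-dimensional subspace of $e^\perp$ with orthogonal projection $P_E$. For $t>0$ put
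\[
\cV_t(e,E)={\rm span}\{ee^*-tP_E,\ ew^*,\ we^* : w\in E\}.
\]
This space has dimension $2k+1$. In a suitable basis it consists of the arrowheads
\[
\begin{pmatrix}\lambda&*&\cdots&*\\ *&-t\lambda&&\\ \vdots&&\ddots&\\ *&&&-t\lambda\end{pmatrix}\oplus 0 .
\]
Think of $e$ as a hub with $k$ spokes. A product of matrix units can run along the spokes, out and
back, in $k!$ different orders, and all of these carry the same sign. We are going to show that
nothing does better.

\subsection{Basics on forms and Gaussian vectors}\label{secBasics}

Following Rosset \cite{Ros}, we attach anticommuting generators $\xi_i$ to the matrices and put
$\theta=\sum X_i\xi_i$. If $\int$ extracts the coefficient of the ordered product of all generators,
then $\int\theta^m=[X_1,\ldots,X_m]$. For a form $\beta$, let $|\beta|$ be the length of its
coefficient vector.

A $2$-form $\beta=\sum_{i<j}\beta_{ij}\xi_i\xi_j$ corresponds to a skew-symmetric matrix. Suppose
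that the generators are $\xi_1,\ldots,\xi_{2k}$, possibly together with $\xi_0$. By Youla's normal
form \cite{You}, a unitary change of generators turns $\beta$ into
\[
\mu_1\eta_1+\cdots+\mu_k\eta_k,\qquad \eta_l=\xi_{2l-1}\xi_{2l},\qquad \mu_1\geq\ldots\geq\mu_k\geq0 .
\]
Each $\mu_l=\mu_l(\beta)$ occurs twice among the singular values of the matrix, and any remaining
singular value is zero.

Let $z\in\C^d$ be a standard complex Gaussian vector, $\Ex zz^*=I$. We need two facts from
\cite{Jan}. Wick's formula says that
\begin{equation}\label{eqWick}
\Ex\prod_{l=0}^k z^*A_lz=\sum_{\pi\in S_{k+1}}\ \prod_{{\rm cycles\ }(l_1\ldots l_r){\rm\ of\ }\pi}
\tr(A_{l_1}\cdots A_{l_r}).
\end{equation}
Hypercontractivity says that a real polynomial $h$ of degree at most two in Gaussian variables
obeys $\|h\|_{L^4}\leq3\|h\|_{L^2}$. By Minkowski's inequality this extends to polynomials with
values in a Euclidean space.

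\subsection{Overview}

Section \ref{secClaim} states the constants and shows that they cannot be lowered. Section
\ref{secGraded} proves the upper bound when the matrices respect a block pattern. In Section
\ref{secGauss} a Gaussian integral gives a general bound, correct up to an absolute factor. Section
\ref{secExt} removes that factor by showing that every maximiser has the block pattern. Equality
and the geometric consequences are the subject of Section \ref{secMax}.

\section{The constants}\label{secClaim}

For $a,b\geq0$ define
\[
N_p(a,b)=\Big(\big((k+1)a+kb\big)^p+k\big(a+\tfrac{k+1}{k}b\big)^p\Big)^{1/p},\qquad
M_{k,p}=k!\max_{a^2+kb^2=1}N_p(a,b).
\]

\begin{theorem}\label{thmMain}
There is an absolute constant $k_0$ such that, for all $k\geq k_0$ and $d\geq k+1$,
\begin{enumerate}
\item[a)] $C_{2k,p}=\sqrt{(k-1)!\,(k+1)!}$ \ for $2\leq p\leq\infty$;
\item[b)] $C_{2k+1,p}=M_{k,p}$ \ for $1\leq p\leq2$.
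\end{enumerate}
\end{theorem}

For $d\leq k$ both constants vanish by \cite{AL}, so every matrix size is covered. Since
$N_1(a,b)=(2k+1)(a+b)$, the maximum for $p=1$ is taken only at $b=a/k$. For $p=2$ one computes
the top eigenvalue of a symmetric $2\times2$ matrix. The results are
\[
M_{k,1}=(2k+1)\sqrt{(k-1)!\,(k+1)!},\qquad
M_{k,2}=\frac{(k-1)!}{2}\Big((k+1)^2+\sqrt{(k+1)^4-4k(2k+1)}\Big).
\]
Note also that $M_{k,p}\geq k!\,N_p(1,0)\geq(k+1)!$.

From now on an odd family is numbered $X_0,\ldots,X_{2k}$, and we abbreviate
$S=[X_0,\ldots,X_{2k}]$.

\subsection{One formula and the examples}\label{secEx}

Let $X_0=a\oplus B$ be block diagonal and let $X_1,\ldots,X_{2k}$ be off-diagonal. Write
\[
\vartheta=\sum_{j=1}^{2k}X_j\xi_j=\begin{pmatrix}0&r\\c&0\end{pmatrix},\qquad
\Omega_A=rAc,\qquad \Omega=rc .
\]
Here $r$ is a row and $c$ a column of $1$-forms, and $A$ acts on $e^\perp$. We have
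\[
\vartheta^{2l+1}=\Omega^l\vartheta,\qquad
\vartheta^{2l}=\Omega^l\oplus\Omega^{l-1}cr\quad(l\geq1),\qquad \tr(A\,cr)=-\Omega_A .
\]
Sorting the terms of $S$ by the position of $X_0$ gives
$S=\sum_{j=0}^{2k}(-1)^j\int\vartheta^jX_0\vartheta^{2k-j}$. Hence $S$ is block diagonal, and
\begin{align}
S_{00}&=\int\big((k+1)a\,\Omega^k-k\,\Omega^{k-1}\Omega_B\big),\label{eqS00}\\
\tr(AS_{11})&=\int\big(ka\,\Omega^{k-1}\Omega_A-\Omega^{k-1}\Omega_{AB+BA}
-(k-1)\,\Omega^{k-2}\Omega_B\Omega_A\big).\label{eqS11}
\end{align}
The last term is absent for $k=1$.

Now take an orthonormal basis $w_1,\ldots,w_k$ of $E$ and the orthonormal family
\[
X_0=a\,ee^*-bP_E,\qquad X_{2l-1}=ew_l^*,\qquad X_{2l}=w_le^*\qquad(a,b\geq0,\ a^2+kb^2=1).
\]
Then $\Omega=\sum\eta_l$, $\Omega_B=-b\Omega$ and $\int\Omega^{k-1}\Omega_A=(k-1)!\tr(AP_E)$, so that
\begin{equation}\label{eqExample}
S=k!\Big(\big((k+1)a+kb\big)ee^*+\big(a+\tfrac{k+1}{k}b\big)P_E\Big).
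\end{equation}
This proves $C_{2k+1,p}\geq M_{k,p}$ for every $k\geq1$.

\subsection{Duality and monotonicity}\label{secDual}

A cyclic shift of $2k+1$ letters is an even permutation. Therefore
\begin{equation}\label{eqCyc}
\tr[X_0,\ldots,X_{2k}]=(2k+1)\tr\big(X_0[X_1,\ldots,X_{2k}]\big),
\end{equation}
and we get $C_{2k,p}\leq C_{2k,2}\leq C_{2k+1,1}/(2k+1)$ for $p\geq2$.

Conversely, the example with $b=a/k$ has $\tr S=M_{k,1}$. Reorder it so that a rank one matrix
comes first. Then (\ref{eqCyc}) shows $C_{2k,\infty}\geq M_{k,1}/(2k+1)$. Part a) of the theorem
thus follows from part b), and only the upper bound in b) remains to be proved.

All but one of the matrices in the example have rank one. As in \cite{WA}, monotonicity therefore
yields more sharp constants. Replace each $\|X_i\|_2$ in (\ref{eqMain}) by $\|X_i\|_{q_i}$ with
$q_i\leq2$. The value in b) is unchanged if some $q_i$ equals $2$, and the value in a) is unchanged
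if $p$ or some $q_i$ equals $2$.

\subsection{An exception in degree four}\label{secFour}

For $k=1$, formula a) gives the correct value $\sqrt2$. For $k=2$ it fails. Take four anticommuting
unitary $4\times4$ matrices $\gamma_i$ and put $X_i=\gamma_i/2$. Then $\|X_i\|_2=1$ and
\[
\|[X_1,X_2,X_3,X_4]\|_2=\tfrac{24}{16}\,\|\gamma_1\gamma_2\gamma_3\gamma_4\|_2=3>\sqrt6 .
\]
So some restriction on $k$ is unavoidable.

\section{Families with a block pattern}\label{secGraded}

\begin{lemma}\label{lemGraded}
Let $k\geq2$ and $1\leq p\leq2$, and let $X_1,\ldots,X_{2k}$ be off-diagonal.
\begin{enumerate}
\item[a)] If $X_0=a\oplus B$ with $\|B\|_2=\sqrt k\,b$, and $\|X_j\|_2\leq1$ for $j\geq1$, then
\[
|S_{00}|\leq k!\big((k+1)|a|+kb\big),\qquad
\|S_{11}\|_p\leq k!\,k^{1/p}\big(|a|+\tfrac{k+1}{k}b\big).
\]
\item[b)] If $X_0$ is block diagonal, then $\|S\|_p\leq M_{k,p}\prod_i\|X_i\|_2$.
\item[c)] If $X_0$ is off-diagonal, then $\|S\|_1\leq\sqrt2\,k!\prod_i\|X_i\|_2$.
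\end{enumerate}
\end{lemma}

\noindent\textit{Proof of a) and b).}
We may assume that $X_1,\ldots,X_{2k}$ are orthonormal. Write $r=\sum r_j\xi_j$ and
$c=\sum c_j\xi_j$. The matrix $V$ whose $j$-th column consists of $r_j^T$ above $c_j$ is an
isometry. The skew-symmetric matrix of $\Omega_A$ is
\begin{equation}\label{eqV}
V^T\widehat AV,\qquad\mbox{where}\quad \widehat A=\begin{pmatrix}0&A\\-A^T&0\end{pmatrix}.
\end{equation}
As $\widehat A$ has the singular values of $A$, each twice, we get
$\mu_l(\Omega_A)\leq\sigma_l(A)$. In particular, after a unitary recombination,
$\Omega=\sum\mu_l\eta_l$ with $0\leq\mu_l\leq1$.

For a $2$-form $\beta$, let $\beta_l$ be the coefficient of $\eta_l$, and let $\beta^\perp$ collect
the other terms. Pinching decreases the trace norm, so $\sum|\beta_l|\leq\sum\mu_l(\beta)$.
Consequently,
\begin{equation}\label{eqOne}
\Big|\int\Omega^k\Big|\leq k!,\qquad
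\Big|\int\Omega^{k-1}\Omega_A\Big|\leq(k-1)!\sum_{l\leq k}\sigma_l(A).
\end{equation}
For two $2$-forms $\beta,\gamma$, the coefficient of $\eta_l\eta_{l'}$ in $\beta\gamma$ is
$\beta_l\gamma_{l'}+\beta_{l'}\gamma_l$ plus four signed products of coefficients of $\beta^\perp$
and $\gamma^\perp$. Over all pairs $l<l'$, each of the latter coefficients occurs once. By
Cauchy--Schwarz,
\begin{equation}\label{eqTwo}
\Big|\int\Omega^{k-2}\beta\gamma\Big|
\leq(k-2)!\Big(\sum_{l\neq l'}|\beta_l||\gamma_{l'}|+|\beta^\perp||\gamma^\perp|\Big)
\leq(k-1)!\,|\beta||\gamma| .
\end{equation}

The bound for $S_{00}$ follows from (\ref{eqS00}), (\ref{eqOne}) and
$\sum_{l\leq k}\sigma_l(B)\leq kb$. For the other block put
$h=(\sum_{l\leq k}\sigma_l(A)^2)^{1/2}$. Then
\[
\sum_{l\leq k}\sigma_l(A)\leq\sqrt k\,h,\qquad
\sum_{l\leq k}\sigma_l(AB+BA)\leq2\sqrt k\,bh,\qquad
|\Omega_B||\Omega_A|\leq\sqrt k\,bh .
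\]
Inserting this into (\ref{eqS11}), with (\ref{eqOne}) and (\ref{eqTwo}), gives
\[
|\tr(AS_{11})|\leq(k-1)!\,\sqrt k\,h\,\big(k|a|+2b+(k-1)b\big).
\]
Since $p'\geq2$, we have $\sqrt k\,h\leq k^{1/p}\|A\|_{p'}$, and duality completes a). Part b)
follows from $\|S\|_p^p=|S_{00}|^p+\|S_{11}\|_p^p$ and homogeneity.

\medskip
\noindent\textit{Proof of c).}
Take all $2k+1$ matrices orthonormal, and form $\theta$ and $\Omega$ from all of them. As before,
we can arrange $\Omega=\sum\mu_l\eta_l$ with $\mu_l\leq1$. From $\theta^{2k+1}=\Omega^k\theta$ we
read off $S=k!\,\mu_1\cdots\mu_kX_0$, and $X_0$ has rank at most two.
\qed

\section{Gaussian averages do (almost) everything}\label{secGauss}

With a family $X_0,\ldots,X_{2k}$, not necessarily orthonormal, we associate
\[
L=\sum_iX_i^*X_i,\qquad R=\sum_iX_iX_i^*,\qquad T=\tfrac12(L+R).
\]

\subsection{The bracket as an average}

The next lemma trades the $(2k+1)!$ signed terms for one positive integral. Bounding an invariant
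form by averaging a Wirtinger-type inequality is a familiar idea in integral geometry; compare
\cite{Le}.

\begin{lemma}\label{lemAvg}
For any matrix $Y$, let $\alpha(z)$ be the vector with entries $z^*YX_iz-\tr(YX_i)$. Then
\[
|\tr(YS)|\leq\Ex\Big(|\alpha(z)|\,\big(z^*Tz/k\big)^k\Big).
\]
\end{lemma}

\noindent\textit{Proof.}
The entries of $\theta^2$ are forms of even degree, so they commute with all forms. Moving the
first factor of $\theta^{2j}$ to the end shows $\tr\theta^{2j}=-\tr\theta^{2j}=0$ for $j\geq1$.
Put $F=z^*\theta^2z$. Wick's formula (\ref{eqWick}) gives $\Ex F^k=0$. When it is applied with
$A_0=Y\theta$ and $A_1=\cdots=A_k=\theta^2$, only the $k!$ cycles of full length survive. Regarding
$\alpha$ as a $1$-form, we obtain
\[
\tr(YS)=\frac1{k!}\,\Ex\int\alpha F^k .
\]
The normal form of $F$ shows $|\int\alpha F^k|\leq k!\,|\alpha|\,\mu_1(F)\cdots\mu_k(F)$. The matrix
of $F$ is $G-G^T$ with $G_{ij}=(X_i^*z)^*(X_jz)$. Hence
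\[
\sum_l\mu_l(F)=\tfrac12\|G-G^T\|_1\leq\|G\|_1\leq\sqrt{(z^*Rz)(z^*Lz)}\leq z^*Tz,
\]
and the arithmetic-geometric mean inequality ends the proof.
\qed

\subsection{One large eigenvalue}

The average is governed by the top eigenvalue of $T$. The other eigenvalues cost only a constant
factor.

\begin{lemma}\label{lemRobust}
Let $e$ be a unit vector, $0<x\leq2k$, and $Q\geq0$ a matrix on $e^\perp$. Suppose that
\[
T\leq x\oplus Q,\qquad \|Q\|_\infty\leq\tfrac23x,\qquad \tr Q\leq3x,
\]
and that $\sum_i|w^*X_ie|^2\leq2$ for all unit vectors $w$. Then
$\|S\|_1\leq K(k+1)!\,\exp(x-k)$.
\end{lemma}

\noindent\textit{Proof.}
Let $\|Y\|_\infty\leq1$ and $A_i=YX_i$. Then $\sum\|A_i\|_2^2\leq\tr T\leq8k$. Split $z=z_0e+y$
with $y\perp e$. The variable $t=|z_0|^2$ is standard exponential and independent of $y$. We have
\[
\alpha_i=(t-1)\,e^*A_ie+\bar z_0\,e^*A_iy+z_0\,y^*A_ie+\big(y^*A_iy-\Ex\,y^*A_iy\big).
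\]
The vector $(e^*A_ie)_i$ has length at most $\sqrt2$, by the last hypothesis. The three vectors
$(e^*A_iy)_i$, $(y^*A_ie)_i$ and $(y^*A_iy-\Ex\,y^*A_iy)_i$ each have mean square length at most
$\sum\|A_i\|_2^2$. Let $h(y)$ be the sum of their lengths. By hypercontractivity,
\[
|\alpha|\leq\sqrt2\,(t+1)+(\sqrt t+1)\,h(y),\qquad \|h\|_{L^4}\leq9\sqrt{8k}.
\]
Put $q=y^*Qy/x$, so that $z^*Tz\leq x(t+q)$. For $s\in\{0,\frac12,1\}$,
\[
\int_0^\infty t^s(t+q)^k\exp(-t)\,dt\leq\exp(q)\,\Gamma(k+s+1)\leq\exp(q)\,(k+1)^s\,k! .
\]
Lemma \ref{lemAvg} now yields
\[
|\tr(YS)|\leq(x/k)^k\,k!\;\Ex\Big(\exp(q)\big(\sqrt2\,(k+2)+2\sqrt{k+1}\;h(y)\big)\Big).
\]
The eigenvalues of $\frac4{3x}Q$ are at most $\frac89$, and their sum is at most $4$. Thus
$\Ex\exp(4q/3)=\det(I-\frac4{3x}Q)^{-1}\leq\exp(36)$. By H\"older's inequality with exponents
$\frac43$ and $4$, the last expectation is $O(k)$. Finally, $(x/k)^k\leq\exp(x-k)$.
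\qed

\subsection{What we have so far}

\begin{proposition}\label{propRough}
Let $k\geq13$, let $X_0,\ldots,X_{2k}$ be orthonormal, and put $\lambda=\|T\|_\infty$. Then
$\lambda\leq k+1$ and
\[
\|S\|_1\leq K(k+1)!\,\exp\big(\max\{\lambda,\,0.9k\}-k\big).
\]
\end{proposition}

\noindent\textit{Proof.}
For an orthogonal projection $P$ of rank $n$, Bessel's inequality gives
\[
2\tr(TP)=\sum_i\big(\|X_iP\|_2^2+\|PX_i\|_2^2\big)
\leq\sum_i\big(\|X_i\|_2^2+\|PX_iP\|_2^2\big)\leq2k+1+n^2 .
\]
The case $n=1$ shows $\lambda\leq k+1$. The case $n=2$ shows that the second eigenvalue of $T$ is at
most $k/2+5/4\leq0.6k$. Apply Lemma \ref{lemRobust} with a top eigenvector $e$, with
$x=\max\{\lambda,0.9k\}$, and with $Q$ the restriction of $T$ to $e^\perp$. Its last hypothesis is
again Bessel's inequality.
\qed

\medskip
For $k\leq12$ we may use the trivial bound. Together with Section \ref{secClaim}, this fixes the
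order of magnitude in every degree. For all $k\geq1$ and $d\geq k+1$,
\begin{equation}\label{eqRough}
k!\leq C_{2k,p}\leq Kk!\quad(p\geq2),\qquad (k+1)!\leq C_{2k+1,p}\leq K(k+1)!\quad(p\geq1).
\end{equation}

\section{Extremal families}\label{secExt}

\subsection{A complex parameter}

We now multiply the part of a family that violates the block pattern by a complex number $\zeta$.
Lemma \ref{lemRobust} remains applicable on a very large disc, and so the bracket hardly changes
between $\zeta=0$ and $\zeta=1$. This is akin to Thorin's method, the main tool of \cite{WA}, with
the Schwarz lemma in place of the three lines lemma.

\begin{lemma}\label{lemSchwarz}
Let $k\geq6$ and let $X_0,\ldots,X_{2k}$ be orthonormal, with
$X_j=\left(\begin{smallmatrix}0&r_j\\c_j&B_j\end{smallmatrix}\right)$ for $j\geq1$. Put
\[
\delta=\|X_0^-\|_2^2+\sum_{j\geq1}\|B_j\|_2^2,\qquad
u=\sum_{j\geq1}B_j^*c_j,\qquad v=\sum_{j\geq1}B_jr_j^*,\qquad \Delta=\delta+|u|^2+|v|^2,
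\]
and $S^\circ=[X_0^+,X_1^-,\ldots,X_{2k}^-]$. If $\Delta\leq k/2$, then
\[
\|S^+-S^\circ\|_1\leq K(k+1)!\,\frac{\Delta}{\sqrt k},\qquad
\|S^-\|_1\leq K(k+1)!\,\sqrt{\frac{\Delta}{k}} .
\]
\end{lemma}

\noindent\textit{Proof.}
If $\Delta=0$, then $S=S^\circ$ is block diagonal. Otherwise put $\varrho=\sqrt{k/(2\Delta)}\geq1$
and $W_j(\zeta)=X_j^-+\zeta X_j^+$ for $j\geq1$. Fix $|\zeta|\leq\varrho$ and a matrix $Z$ with
$\|Z\|_2\leq1$. We check the hypotheses of Lemma \ref{lemRobust} for the family
$Z,W_1(\zeta),\ldots,W_{2k}(\zeta)$.

For $z=z_0e+y$,
\[
\sum_j|W_jz|^2=|z_0|^2\sum_j|c_j|^2+\sum_j|r_jy|^2+|\zeta|^2\sum_j|B_jy|^2
+2\,{\rm Re}\,(\bar z_0\zeta\,u^*y).
\]
The last term is at most $|z_0|^2+|\zeta|^2|u^*y|^2$. The adjoints are treated in the same way,
with $v$ in place of $u$. Moreover,
$\frac12(|Zz|^2+|Z^*z|^2)\leq2|z_0|^2+|Zy|^2+|Z^*y|^2$. So the matrix $T$ of the new family is at
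most $(k+3)\oplus(Q_1+Q_2+Q_3)$, where
\[
Q_1=\tfrac12\sum_j(r_j^*r_j+c_jc_j^*),\qquad
Q_2=\tfrac12|\zeta|^2\Big(\sum_j(B_j^*B_j+B_jB_j^*)+uu^*+vv^*\Big),
\]
and $Q_3$ is the compression of $Z^*Z+ZZ^*$ to $e^\perp$. We have $\|Q_1\|_\infty\leq1$ by Bessel's
inequality, and
\[
\tr Q_1\leq k,\qquad \tr Q_2\leq\varrho^2\Delta=k/2,\qquad \tr Q_3\leq2 .
\]
Thus $x=k+3$ is admissible. The last hypothesis holds because $W_je=X_je$ and $|Ze|\leq1$. We
conclude that, with $\Phi=K(k+1)!$,
\[
\|[Z,W_1(\zeta),\ldots,W_{2k}(\zeta)]\|_1\leq\Phi\,\|Z\|_2\qquad(|\zeta|\leq\varrho).
\]

Let $f(\zeta)$ and $g(\zeta)$ denote this bracket for $Z=X_0^+$ and $Z=X_0^-$, respectively. Then
$S=f(1)+g(1)$ and $S^\circ=f(0)$. From $JW_j(\zeta)J=-W_j(-\zeta)$ we get $Jf(\zeta)J=f(-\zeta)$
and $Jg(\zeta)J=-g(-\zeta)$. Hence $f^+$ and $g^-$ are even polynomials in $\zeta$, while $f^-$ and
$g^+$ are odd ones.

By the Schwarz lemma, a polynomial that vanishes to order $l$ at $0$ has, at $\zeta=1$, norm at
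most $\varrho^{-l}$ times its maximum on the disc. Since $\|X_0^-\|_2\leq\min\{1,\sqrt\Delta\}$, it
follows that
\begin{align*}
\|S^+-S^\circ\|_1&\leq\|f^+(1)-f^+(0)\|_1+\|g^+(1)\|_1
\leq2\Phi\varrho^{-2}+\Phi\sqrt\Delta\,\varrho^{-1},\\
\|S^-\|_1&\leq\|f^-(1)\|_1+\|g^-(1)-g^-(0)\|_1+\|g(0)\|_1
\leq\Phi\varrho^{-1}+2\Phi\varrho^{-2}+\sqrt2\,k!\sqrt\Delta .
\end{align*}
For $g(0)$ we used Lemma \ref{lemGraded}~c). Inserting the value of $\varrho$ gives both claims.
\qed

\subsection{The proof of the main theorem}\label{secProof}

Fix $1\leq p\leq2$ and $d\geq k+1$. By compactness, some orthonormal family attains
$\nu=\|S\|_p=C_{2k+1,p}$. We know that $\nu\geq M_{k,p}\geq(k+1)!$. We show that, for $k$ above an
absolute threshold, \emph{every} such family can be recombined to have the block pattern of Lemma
\ref{lemGraded}~b). This will prove Theorem \ref{thmMain}.

\medskip
\noindent\textit{Balancing.}
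Let $S=U|S|$ with $U$ unitary, and put $Y=\nu^{1-p}|S|^{p-1}U^*$, which means $Y=U^*$ for $p=1$.
Then $\|Y\|_{p'}=1$, and
\[
\rho_L=YS/\nu,\qquad \rho_R=SY/\nu
\]
are positive semidefinite with trace one. The bracket is compatible with similarities, so we can
argue as Kempf and Ness do for vectors of minimal length \cite{KN}. For Hermitian $H$ and real $t$,
\[
{\rm Re}\tr\big(Y\exp(tH)\,S\exp(-tH)\big)\leq\nu\prod_i\|\exp(tH)X_i\exp(-tH)\|_2,
\]
with equality at $t=0$. Comparing derivatives there gives $\tr H(\rho_R-\rho_L)=\tr H(R-L)$. Hence
\begin{equation}\label{eqBal}
L-\rho_L=R-\rho_R=T-\tfrac12(\rho_L+\rho_R).
\end{equation}

\medskip
\noindent\textit{Finding the hub.}
Since $\|S\|_1\geq(k+1)!$, Proposition \ref{propRough} forces $\|T\|_\infty\geq k-K$ for large $k$.
Let $e$ be a unit eigenvector for the largest eigenvalue of the matrix (\ref{eqBal}). Then
$e^*Te\geq\|T\|_\infty-1\geq k-K$.

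Recombine the family, leaving $S$, $L$ and $R$ unchanged, so that $e^*X_je=0$ for $j\geq1$. We now
use the notation of Lemma \ref{lemSchwarz}. From
\[
2e^*Te=\sum_i\big(|X_ie|^2+|X_i^*e|^2\big)\leq2+2k-\sum_{j\geq1}\|B_j\|_2^2
\]
we obtain $\delta\leq K$.

The choice of $e$ also controls $u$ and $v$. The lower left block of $L$ is $u+(X_0^*X_0)_{10}$,
and by (\ref{eqBal}) it equals $(\rho_L)_{10}$. By Cauchy--Schwarz,
$|(X_0^*X_0)_{10}|\leq\|X_0^+\|_2\|X_0^-\|_2\leq\sqrt\delta$. The same reasoning applies to $R$ and
$v$. Therefore
\begin{equation}\label{eqDelta}
\Delta\leq5\delta+2\|\rho_L^-\|_\infty^2+2\|\rho_R^-\|_\infty^2 .
\end{equation}
In particular $\Delta\leq K$, so Lemma \ref{lemSchwarz} applies for large $k$.

\medskip
\noindent\textit{The corner entry dominates.}
Write $F=(k+1)!$ and $\tau=k/(k+1)^p\leq1$. Lemma \ref{lemSchwarz} gives
$\|S-S^\circ\|_1=O(F/\sqrt k)$. As $\nu\geq k!\,N_p(1,0)=F(1+\tau)^{1/p}$, we have
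\[
\|S^\circ/F\|_p^p\geq1+\tau-O(k^{-1/2}).
\]
On the other hand, Lemma \ref{lemGraded}~a), with $|a|\leq1$ and $b\leq k^{-1/2}$, gives
\[
\|S_{11}^\circ/F\|_p^p\leq\tau+O(k^{-1/2}),\qquad \|S_{11}^\circ/F\|_2=O(k^{-1/2}).
\]
As $S^\circ$ is block diagonal, subtraction shows $|S_{00}^\circ/F|\geq1-O(k^{-1/2})$. Thus, for
large $k$,
\begin{equation}\label{eqGap}
|S_{00}|-\|S_{11}\|_\infty\geq F/2 .
\end{equation}

\medskip
\noindent\textit{Closing the gap.}
Both $YS$ and $SY$ are Hermitian. Comparing their off-diagonal blocks and using
$\|Y\|_\infty\leq1$, we find
\begin{align*}
|Y_{10}|\,|S_{00}|&\leq|S_{01}|+|S_{10}|+|Y_{01}|\,\|S_{11}\|_\infty,\\
|Y_{01}|\,|S_{00}|&\leq|S_{01}|+|S_{10}|+|Y_{10}|\,\|S_{11}\|_\infty .
\end{align*}
Here $|S_{01}|+|S_{10}|=\|S^-\|_1$ and $\max\{|Y_{01}|,|Y_{10}|\}=\|Y^-\|_\infty$. So
(\ref{eqGap}) and Lemma \ref{lemSchwarz} imply
\[
\|Y^-\|_\infty\leq2\|S^-\|_1/F\leq K\sqrt{\Delta/k}.
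\]
Since $\nu\rho_L^-=Y^+S^-+Y^-S^+$ and $\|S^+\|_\infty\leq\nu$, also
$\|\rho_L^-\|_\infty\leq K\sqrt{\Delta/k}$, and likewise for $\rho_R^-$. Now (\ref{eqDelta}) reads
$\Delta\leq5\delta+K\Delta/k$. Hence $\Delta\leq6\delta$ for large $k$.

By Lemma \ref{lemGraded}~b),
\[
\|S^\circ\|_p\leq M_{k,p}\,(1-\|X_0^-\|_2^2)^{1/2}\prod_{j\geq1}(1-\|B_j\|_2^2)^{1/2}
\leq M_{k,p}\exp(-\delta/2).
\]
Putting everything together,
\begin{align*}
M_{k,p}\leq\nu&=\tr(Y^+S^+)+\tr(Y^-S^-)\\
&\leq\|S^\circ\|_p+\|S^+-S^\circ\|_1+\|Y^-\|_\infty\|S^-\|_1
\leq M_{k,p}\Big(\exp(-\delta/2)+\frac{K\delta}{\sqrt k}\Big).
\end{align*}
This gives $\delta/(2+\delta)\leq1-\exp(-\delta/2)\leq K\delta/\sqrt k$. As $\delta$ is bounded by an
absolute constant, it must vanish once $k$ is large. Then $X_0$ is block diagonal, the other $X_j$
are off-diagonal, and $\nu=M_{k,p}$.
\qed

\section{Maximality}\label{secMax}

\subsection{The cases of equality}

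As in \cite{BW,WA}, we call a family of non-zero matrices \emph{maximal} if it turns
(\ref{eqMain}) into an equality.

\begin{theorem}\label{thmEq}
Let $k\geq k_0$ and $d\geq k+1$.
\begin{enumerate}
\item[a)] For $p=2$, a family of $2k$ non-zero matrices is maximal if and only if its members are
pairwise orthogonal and lie in a common space $\cV_{1/k}(e,E)$.
\item[b)] For $1\leq p\leq2$, a family of $2k+1$ matrices is maximal if and only if it is an
orthogonal basis of some $\cV_{b/a}(e,E)$, where $(a,b)$ attains the maximum defining $M_{k,p}$.
\end{enumerate}
\end{theorem}

For $k=1$ the space in a) consists of the traceless $2\times2$ matrices, padded with zeros. So a)
is the exact analogue of the description in \cite{CVW}.

\medskip
\noindent\textit{Proof of b).}
The partial derivatives of $N_p$ are positive, and the ellipse $a^2+kb^2=1$ meets the axes at right
angles. So every maximising pair has $a,b>0$. Sufficiency follows from (\ref{eqExample}).

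A maximal family is orthogonal by Section \ref{secNot}, and we normalise it. By Section
\ref{secProof}, we may assume that $X_0=a\oplus B$ with $a\geq0$, and that the other members are
off-diagonal. With $b=\|B\|_2/\sqrt k$, the pair $(a,b)$ must be maximising, and both estimates in
Lemma \ref{lemGraded}~a) must be equalities.

Consider the one for $S_{00}$. Equality in the first term of (\ref{eqS00}) means that all
$\mu_l(\Omega)$ equal $1$. With $\beta=\Omega_B$, the second term and its phase then give
$\sum\beta_l=-kb$. But $\sum|\beta_l|^2\leq|\beta|^2\leq\|B\|_2^2=kb^2$. Hence $\Omega_B=-b\Omega$ and
$|\Omega_B|=\|B\|_2$.

The last equality says that the compression (\ref{eqV}) preserves the Frobenius norm of
$\widehat B$. Thus $\widehat B=\overline V(V^T\widehat BV)V^*$. As $V^T\widehat BV$ is $b$ times a
unitary matrix, we get
\[
b^2\,VV^*=\widehat B^*\widehat B=\overline{BB^*}\oplus B^*B .
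\]
So $B^*B=b^2P_E$ and $BB^*=b^2P_{E'}$ for two $k$-dimensional spaces $E$ and $E'$, and the range of
$V$ is $\overline{E'}\oplus E$. In other words,
\[
{\rm span}\{X_1,\ldots,X_{2k}\}=\{ew'^*+we^* : w'\in E',\ w\in E\}.
\]
The numbers $\mu_l(\Omega)$ are now the $k$ largest singular values of $P_{E'}P_E$. They all equal
$1$, so $E'=E$. Finally, $\Omega_B=-b\Omega$ and $B=P_EBP_E$ give $B=-bP_E$.

\medskip
\noindent\textit{Proof of a).}
Normalise a maximal family, and choose $X_0$ of Frobenius norm one with
$\tr(X_0[X_1,\ldots,X_{2k}])=C_{2k,2}$. By (\ref{eqCyc}), the extended family is maximal for $p=1$,
and b) applies. Conversely, an orthonormal family of $2k$ matrices in $\cV_{1/k}(e,E)$ extends to an
orthonormal basis of this space. Now use (\ref{eqExample}) and (\ref{eqCyc}).
\qed

\subsection{Cycles of least volume}

Give $SU(d)$ the bi-invariant metric induced by the Frobenius norm. Let $\omega_k$ be the
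bi-invariant form which is $\ii^{k+1}\tr[X_0,\ldots,X_{2k}]$ at the identity. It is real and closed.
For $0\leq\phi\leq2\pi$ and a rank one orthogonal projection $P$ on $\C^{k+1}$, put
\[
g(\phi,P)=\exp\Big(\ii\phi\big(P-\tfrac1{k+1}I_{k+1}\big)\Big)\oplus I_{d-k-1}.
\]
At $\phi=0$ and $\phi=2\pi$ this does not depend on $P$. The image is therefore a cycle $Z_k$ of
dimension $2k+1$, a suspension of $\C P^k$. Inside $U(d)$, the scalar factor
$\exp(-\ii\phi/(k+1))$ can be deformed to $1$. This turns $Z_k$ into Pontryagin's cycle of unitary
reflections \cite{Pon}, which generates the primitive homology in degree $2k+1$.

\begin{theorem}\label{thmGeo}
Let $k\geq k_0$ and $d\geq k+1$. The comass of $\omega_k$ is $(2k+1)\sqrt{(k-1)!\,(k+1)!}$. At the
identity it is attained exactly on the planes $\cV_{1/k}(e,E)\cap\mathfrak{su}(d)$. The cycle $Z_k$
has least mass in its real homology class, namely
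\[
\frac{(2\pi)^{k+1}}{k!}\binom{2k}{k}\sqrt{\frac{k}{k+1}} .
\]
\end{theorem}

\noindent\textit{Proof.}
An orthonormal family in $\mathfrak{su}(d)$ is orthonormal over $\C$ as well. Since
$|\tr S|\leq\|S\|_1$, with equality in (\ref{eqExample}), the first two claims follow from Theorems
\ref{thmMain} and \ref{thmEq} with $p=1$.

Let $0<\phi<2\pi$ and $P=ee^*$, and let $E$ be the orthogonal complement of $e$ in $\C^{k+1}$. Put
$\zeta=\exp(\ii\phi)-1\neq0$. Varying $\phi$, and varying $P$ in the direction $we^*+ew^*$ with
$w\in E$, gives
\[
g^{-1}\partial_\phi g=\frac{\ii k}{k+1}\Big(ee^*-\frac1kP_E\Big),\qquad
g^{-1}\dot g=\zeta\,we^*-\bar\zeta\,ew^* .
\]
These matrices span $\cV_{1/k}(e,E)\cap\mathfrak{su}(d)$. The smooth part of $Z_k$ is connected.
With the right orientation, $\omega_k$ thus attains its comass on every tangent plane. By the
fundamental theorem on calibrations \cite{HL}, no homologous cycle has smaller mass.

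The first vector above has length $\sqrt{k/(k+1)}$ and is orthogonal to the others, and
$|\zeta|=2\sin(\phi/2)$. The rank one projections on $\C^{k+1}$ have total volume $(2\pi)^k/k!$.
The stated value follows from $\int_0^{2\pi}(2\sin\frac\phi2)^{2k}d\phi=2\pi\binom{2k}{k}$.
\qed

\section{Conclusions}

The B\"ottcher--Wenzel inequality, with its cases of equality, is the first member of a family. In
all large degrees the extremal matrices are the same arrowheads as for the ordinary commutator,
and they already occur in the smallest size that the Amitsur--Levitzki theorem allows. Their
skew-Hermitian parts are the tangent planes of volume-minimising cycles in $SU(d)$.

Finitely many degrees remain open, and for these we have only (\ref{eqRough}). Our estimates were
chosen for brevity and would produce a very large $k_0$. We conjecture that Theorem
\ref{thmMain}~a) holds for every $k\neq2$, and that the anticommuting matrices of Section
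\ref{secFour} give the true value $C_{4,2}=3$ for $d\geq4$. The remaining Schatten indices, and the
Cartan forms of the orthogonal and symplectic groups, are the natural next targets.

\section*{Recommended Reading}

For the ordinary commutator, \cite{BW} and \cite{CVW} contain the statements that Theorems
\ref{thmMain}~a) and \ref{thmEq}~a) generalise, and \cite{WA} shows how the bound depends on the
norm indices. Rosset's short note \cite{Ros} is the quickest way into the calculus with
anticommuting generators. For the geometric side one may start with \cite{HL} and continue with
\cite{Tas,Fox}.

\end{document}
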